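\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\nE}{\mathrm{ne}}
\newcommand{\nw}{\mathrm{nw}}
\newcommand{\se}{\mathrm{se}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Complete intersection defect and pattern avoidance]{Complete intersection defect of Schubert varieties and pattern avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_w$ be a Schubert variety in the flag variety of $GL(n)$, and let $\delta(w)$ be the largest amount by which the number of local equations of $X_w$ exceeds its codimension. \'Ulfarsson and Woo proved that $\delta(w)=0$ if and only if $w$ avoids six patterns. They asked whether, for every $k$, the condition $\delta(w)\leq k$ is characterized by pattern avoidance, and whether finitely many patterns suffice. We answer both questions affirmatively, in every characteristic, and bound the size of the patterns.

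We then show that the same patterns govern Schubert ind-varieties of maximal generalized flags.
\end{abstract}

\section{Introduction}

The Schubert variety $X_w$ of a permutation $w$ is smooth if and only if $w$ avoids the patterns $3412$ and $4231$ \cite{LS}. Criteria of this kind are exceptional; see \cite{AB} for a survey. Woo and Yong \cite{WY} showed that local properties of Schubert varieties can always be described by the finer \emph{interval} patterns, in general infinitely many, and that ordinary patterns already fail for the Gorenstein property. However, by a theorem of \'Ulfarsson and Woo \cite{UW}, $X_w$ is a local complete intersection if and only if $w$ avoids
\[53241,\quad 52341,\quad 52431,\quad 35142,\quad 42513,\quad 351624\]
(see \cite[Remark 2.7]{Dou} on the last pattern). At the end of \cite{UW} they ask about the Schubert varieties which fail to be local complete intersections by at most $k$ excess generators. Are these characterized by pattern avoidance for all $k$, and if so, by finitely many patterns? To our knowledge only the case $k=0$ has been settled.

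In this paper we answer both questions for all $k$. We show that the number $\delta(w)$ of excess generators cannot increase when $w$ is replaced by one of its patterns (Theorem \ref{T1}). We also show that the inequality $\delta(w)>k$ is always witnessed by a pattern whose size is bounded in terms of $k$ (Theorem \ref{T2}). The second result rests on an expression of $\delta(w)$ as a sum of nonnegative combinatorial terms. In the last section we pass to Schubert ind-varieties.

Our starting point is an idea of Fresse and Penkov \cite{FP}. To compare the finite-dimensional sections of a Schubert ind-variety, they realize a smaller section locally as the fixed locus, in a larger one, of the torus which rescales the added basis vectors. They use this to transport singular points; the same torus underlies the work of Billey and Braden \cite{BB} on Kazhdan--Lusztig polynomials. We let this torus act on the \emph{equations}, and compare their weights at a special and at a general fixed point. Our count of equations is related to the theorem of Gao and Yong \cite{GY} on minimal equations of matrix Schubert varieties, and we borrow their idea of testing a minor on a partial permutation matrix. Their count takes place at the zero matrix, whereas $\delta(w)$ is computed at the identity, where further relations appear.

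\section{Preliminaries}

The ground field $\mathbb{K}$ is algebraically closed, of arbitrary characteristic.

\subsection{Permutations and cuts}

We draw $w\in\mathfrak{S}_n$ as the set of its \emph{entries} $(i,w(i))$, with positions increasing to the right and values increasing upwards. A set $S$ of entries determines, by relative order, a permutation $w_S\in\mathfrak{S}_{|S|}$ called a \emph{pattern} of $w$. We say that $w$ \emph{avoids} $v$ if $v$ is not a pattern of $w$.

A \emph{cut} is a pair $p=(a,b)\in\{0,\ldots,n\}^2$. It divides the entries into four quadrants, of cardinalities
\[
\begin{array}{ll}
\nw(p)=|\{i\leq a:w(i)>b\}|, & \nE(p)=|\{i>a:w(i)>b\}|,\\[1mm]
\sw(p)=|\{i\leq a:w(i)\leq b\}|, & \se(p)=|\{i>a:w(i)\leq b\}|.
\end{array}
\]
Set $p_-=\min(a,b)$ and $p_+=\max(a,b)$. The \emph{level} of $p$ is
\begin{equation}\label{level}
m(p):=\min(\nw(p),\se(p))=p_--\sw(p)=n-p_+-\nE(p).
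\end{equation}
Cuts are ordered componentwise, so $\sw$ is nondecreasing and $\nE$ is nonincreasing. We view any set of cuts as a graph, two distinct cuts being adjacent if they are comparable.

A cut $p=(a,b)$ of $w$ induces a cut $\bar p$ of $w_S$, whose coordinates count the entries of $S$ with position $\leq a$ and with value $\leq b$. The map $p\mapsto\bar p$ is surjective and order preserving. The quadrants of $\bar p$ are the intersections of $S$ with those of $p$.

\subsection{Schubert varieties}

Let $V=\mathbb{K}^n$, with basis $\varepsilon_1,\ldots,\varepsilon_n$ and standard flag $E_\bullet$. Let $B$ be the stabilizer of $E_\bullet$ in $GL(V)$ and $\mathrm{Fl}_n$ the variety of complete flags. The Schubert variety
\[X_w=\{F_\bullet\in\mathrm{Fl}_n:\dim F_a\cap E_b\geq\sw(a,b)\mbox{ for all }a,b\}\]
is the closure of the $B$-orbit on which all these inequalities are equalities. Its codimension is the number of pairs $i<j$ with $w(i)<w(j)$. We use two standard facts.

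\begin{proposition}\label{P1}
{\rm (a) (\cite{Fu})} The ideal sheaf of $X_w$ is generated by the minors of size $\nw(a,b)+1$ of the maps $F_a\to V/E_b$, for all cuts $(a,b)$. \\
{\rm (b) (\cite{Ra})} Scheme-theoretic intersections of reduced unions of Schubert varieties are reduced.
\end{proposition}

For $\mathcal{G}\in X_w$, let $\mu_\mathcal{G}(w)$ be the minimal number of generators of the ideal of $X_w$ in $\mathcal{O}_{\mathrm{Fl}_n,\mathcal{G}}$. This function is upper semicontinuous and $B$-invariant, hence it attains its maximum $\mu(w)$ at $E_\bullet$.

\begin{definition}
The \emph{defect} of $w$ is $\delta(w)=\mu(w)-\codim X_w$.
\end{definition}

Thus $\delta(w)$ is the number of excess generators considered in \cite{UW}. It is the largest complete intersection defect of a local ring of $X_w$.

\section{The defect and pattern avoidance}\label{S3}

Here we state the results and give examples. All proofs are collected in Section \ref{S4}.

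\subsection{Main results}

\begin{theorem}\label{T1}
If $v$ is a pattern of $w$, then $\delta(v)\leq\delta(w)$.
\end{theorem}

\begin{theorem}\label{T2}
There is an absolute constant $c_0$ with the following property. Let $k\geq0$ and $N(k)=(k+2)^{c_0(k+1)^2}$. Every permutation $w$ with $\delta(w)>k$ has a pattern $v$ of size at most $N(k)$ with $\delta(v)>k$.
\end{theorem}

Let $\mathcal{P}_k$ be the set of permutations of defect $>k$ which are minimal for pattern containment. The two theorems give the answer to the questions of \cite{UW}.

\begin{corollary}\label{C1}
For every $k\geq0$ the set $\mathcal{P}_k$ is finite, and $\delta(w)\leq k$ if and only if $w$ avoids every element of $\mathcal{P}_k$.
\end{corollary}

\subsection{Bands and basins}

For integers $e,f\geq1$ set
\[W(e,f)=\{p:\sw(p)\geq e,\ \nE(p)\geq f\}.\]

\begin{definition}
{\rm (a)} A \emph{band of type $(e,f)$} is a connected component of $W(e,f)$. Bands of different types are regarded as different. \\
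{\rm (b)} A \emph{basin} of a band $C$ is a connected component $T$ of $\{p\in C:m(p)=j\}$, for some $j$, such that no cut of $C$ adjacent to $T$ has level less than $j$.
\end{definition}

Let $T$ be a basin of a band of type $(e,f)$. We denote by $\alpha(T)$ the number of partitions $\lambda$, including the empty one, such that for every nonzero part $\lambda_t$,
\begin{equation}\label{adm}
m(q)\geq t\quad\mbox{whenever $\sw(q)\geq e-\lambda_t$ and $q\leq p$ for some $p\in T$.}
\end{equation}
Taking $q=(0,0)$ and $q\in T$, we see that $\lambda_t<e$ and that $t$ is at most the level of $T$. Similarly, $\beta(T)$ is the number of partitions $\kappa$ such that for every nonzero part $\kappa_t$,
\begin{equation}\label{adm2}
m(q)\geq t\quad\mbox{whenever $\nE(q)\geq f-\kappa_t$ and $q\geq p$ for some $p\in T$.}
\end{equation}
We call such pairs $(\lambda,\kappa)$ \emph{admissible} for $T$. Admissibility is preserved when $\lambda$ or $\kappa$ is replaced by a subpartition. For a band $C$ we set
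\[\delta(C)=-1+\sum_{T\text{ basin of }C}\alpha(T)\beta(T).\]
The cuts of minimal level in $C$ provide a basin, so $\delta(C)\geq0$.

\begin{proposition}\label{P2}
We have $\delta(w)=\sum_C\delta(C)$, the sum being taken over all bands.
\end{proposition}

In particular $\delta(w)$ and $\mathcal{P}_k$ do not depend on $\mathbb{K}$.

\subsection{Examples}

\begin{example}
Let $w=632541$. There is one band of each type $(e,f)\in\{1,2\}^2$. It has a single basin, of level $1$, with $\alpha=e$ and $\beta=f$. Hence $\delta(w)=0+1+1+3=5$. Indeed, near $E_\bullet$ the variety $X_w$ has codimension $4$ and is defined by the nine $2\times2$ minors of a generic $3\times3$ matrix.
\end{example}

\begin{example}
Let $w=35142$. The bands $\{(1,3)\}$ and $\{(3,1)\}$ of type $(1,2)$, and the band $\{(3,3)\}$ of type $(2,1)$, contribute $0$. The remaining band $W(1,1)$ has two basins of level $0$, namely $\{(1,3),(1,4)\}$ and $\{(3,1),(4,1)\}$. Hence $\delta(w)=1$.
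\end{example}

\begin{remark}
The defect is additive on direct sums of permutations, since these correspond to products of Schubert varieties. It vanishes on $\mathfrak{S}_4$ by \cite{UW}. Thus $\mathcal{P}_k$ contains the direct sum of $k+1$ copies of $35142$, which has size $5(k+1)$. We do not know whether $N(k)$ can be replaced by a linear function, and we do not list the sets $\mathcal{P}_k$ explicitly.
\end{remark}

\section{Proof of the results stated in Section \ref{S3}}\label{S4}

Theorem \ref{T1} is proved in Section \ref{S41}. Section \ref{S42} describes the shape of bands. It is used in Sections \ref{S43} and \ref{S44}, which contain the proofs of Proposition \ref{P2} and Theorem \ref{T2}.

\subsection{Proof of Theorem \ref{T1}}\label{S41}

Let $v=w_S$. Let $V_S\subset V$ be spanned by the vectors $\varepsilon_{w(i)}$ with $(i,w(i))\in S$, and let $E'_\bullet$ be its standard flag. As in \cite[Section 3.3]{FP}, we embed the flag variety of $V_S$ into $\mathrm{Fl}_n$ by
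\[\iota(F')_a=F'_{\bar a}\oplus\langle\varepsilon_{w(i)}:i\leq a,\ (i,w(i))\notin S\rangle,\]
where $\bar a$ is the number of entries of $S$ with position $\leq a$.

\begin{lemma}\label{L1}
We have $\iota^{-1}(X_w)=X_v$ as schemes, and $\iota$ maps the open cell of $X_v$ into the open cell of $X_w$.
\end{lemma}

\begin{proof}
Let $p=(a,b)$ and $\bar p=(\bar a,\bar b)$. The map $\iota(F')_a\to V/E_b$ is the direct sum of $F'_{\bar a}\to V_S/E'_{\bar b}$ and a constant map of rank $\nw(p)-\nw(\bar p)$. Both assertions follow, the first by Proposition \ref{P1}\,(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $H$ be the torus which acts trivially on $V_S$ and rescales the other basis vectors independently. Let $U$ be the standard affine chart of $\mathrm{Fl}_n$ centred at the coordinate flag $\mathcal{G}=\iota(E'_\bullet)$. The torus $H$ acts linearly on $U$, and $U^H$ is the image under $\iota$ of the chart centred at $E'_\bullet$. We identify $X_v$ with $\iota(X_v)$.

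Choose $H$-eigenvectors in $\mathbb{K}[U]$ which minimally generate the ideal of $X_w$ at $\mathcal{G}$. Say $\mu_0$ of them are invariant and $\mu_1$ have nontrivial weight. The latter vanish on $U^H$. By Lemma \ref{L1}, the former generate the ideal of $X_v$ in $U^H$ at $\mathcal{G}$. Hence
\begin{equation}\label{e1}
\mu_0\geq\mu(v).
\end{equation}

Our functions generate the ideal of $X_w$ on a neighbourhood of $\mathcal{G}$. This neighbourhood contains a point $\mathcal{G}'$ of the open cell of $X_v$. The point $\mathcal{G}'$ is fixed by $H$, and by Lemma \ref{L1} it is smooth on both $X_v$ and $X_w$. The conormal space of $X_w$ at $\mathcal{G}'$ is an $H$-module of dimension $\codim X_w$, spanned by the differentials of our functions. Its invariant part is the conormal space of $X_v$ in $U^H$, of dimension $\codim X_v$. The other weight spaces are spanned by $\mu_1$ vectors, so
\begin{equation}\label{e2}
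\mu_1\geq\codim X_w-\codim X_v.
\end{equation}
Adding (\ref{e1}) and (\ref{e2}) gives $\delta(w)\geq\mu_0+\mu_1-\codim X_w\geq\delta(v)$.
\end{proof}

\subsection{Combinatorial properties of bands}\label{S42}

The set $W(e,f)$ is convex: it contains every cut lying between two of its elements. Hence its components are also its components for unit horizontal and vertical steps.

\begin{lemma}\label{L2}
Let $C$ be a band of type $(e,f)$. \\
{\rm (a)} There is a unique cut $x\in C$ which can be reached from every cut of $C$ by unit steps, within $C$, to the left or upwards. We have $(e,f)=(\sw(x),\nE(x))$. The map $C\mapsto x$ is a bijection from the set of all bands onto the set of cuts $(a,b)$ satisfying
\begin{equation}\label{tip}
w(a)\leq b\quad\mbox{and}\quad w^{-1}(b+1)>a.
\end{equation}
In particular, the number of bands is $\codim X_w$. \\
{\rm (b)} Among the cuts $q$ with $\nw(q)=\nw(x)$, let $x^+$ be the rightmost one in the row of $x$, and $x^-$ the lowest one in the column of $x$. Then $x^\pm\in C$. Every $q\in C$ satisfies $\nw(q)\geq\nw(x)$, and equality implies $x^-\leq q\leq x^+$.
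\end{lemma}

\begin{proof}
(a) If $(a-1,b)$ and $(a,b+1)$ lie in $W(e,f)$, then so does $(a-1,b+1)$, by convexity. Thus the steps to the left or upwards within $W(e,f)$ form a terminating, locally confluent relation. By the diamond lemma each component has a unique terminal element.

A cut $x=(a,b)\in W(e,f)$ is terminal if and only if $\sw(a-1,b)<e$ and $\nE(a,b+1)<f$. This means that (\ref{tip}) holds and $(\sw(x),\nE(x))=(e,f)$. Conversely, any cut satisfying (\ref{tip}) has $\sw,\nE\geq1$. Finally, such cuts correspond to the pairs $i<j$ with $w(i)<w(j)$, by $(a,b)=(i,w(j)-1)$.

(b) We have $\nE(x^+)=f$ and $\sw(x^-)=e$, so $x^\pm\in C$. If $x=(a,b)$ and $q=(a',b')\in C$, then $a'\geq a$ and $b'\leq b$ by (a). Hence both $\nw(a',b)$ and $\nw(a,b')$ lie between $\nw(x)$ and $\nw(q)$. The assertion follows.
\end{proof}

Exchanging positions and values, we obtain a cut $y\in C$ reached by steps to the right or downwards. It satisfies
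\begin{equation}\label{tip2}
w^{-1}(b)\leq a\quad\mbox{and}\quad w(a+1)>b,
\end{equation}
and there are cuts $y^\pm\in C$ for which Lemma \ref{L2}\,(b) holds with $\se$ in place of $\nw$. We call $x,y$ the \emph{tips} of $C$. Their distance in the graph $C$ is the \emph{length} of $C$. A cut satisfying both (\ref{tip}) and (\ref{tip2}) is \emph{essential}. An essential cut $q$ is both tips of its band of type $(\sw(q),\nE(q))$, so that band is $\{q\}$.

A basin $T$ of level $j$ is of the \emph{first kind} if $\se>j$ on $T$, of the \emph{second kind} if $\nw>j$ on $T$, and \emph{mixed} otherwise.

\begin{lemma}\label{L3}
{\rm (a)} A basin of the first kind contains $x,x^-,x^+$ and lies in the interval $[x^-,x^+]$. The band $C$ has such a basin if and only if
\begin{equation}\label{first}
\se(q)>\nw(x)\quad\mbox{for all $q\in C$ such that $q\leq x^+$ or $q\geq x^-$.}
\end{equation}
The symmetric statements hold for the second kind. \\
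{\rm (b)} A mixed basin contains $x^\pm,y^\pm$, lies in $[x^-,x^+]\cup[y^-,y^+]$, and is the only basin of $C$. It exists if and only if $C$ has no basin of the first or second kind.
\end{lemma}

\begin{proof}
Let $T$ be a basin of level $j$ containing a cut $q$ with $\nw(q)=j$. Along a sequence of steps from $q$ to $x$ the function $\nw$ does not increase. Since $T$ is a basin, the sequence stays in $T$ and $\nw(x)=j$. For the same reason $x^\pm\in T$. By Lemma \ref{L2}\,(b), all cuts of $T$ with $\nw=j$ lie in $[x^-,x^+]$. Together with the symmetric statement this shows that every basin contains a tip, and that a mixed basin contains both. This proves (b) and the first assertion of (a).

Let $T$ be of the first kind. A cut $q$ as in (\ref{first}) is comparable to an element of $T$, so $m(q)\geq j$. If $\se(q)=j$, then $q\in T$, which is impossible. Thus (\ref{first}) holds.

Conversely, assume (\ref{first}) and set $j=\nw(x)=m(x)$. Let $q\in C$ satisfy $\nw(q)=j$. Then $x^-\leq q\leq x^+$, so every cut of $C$ comparable to $q$ has $\se>j$ and $\nw\geq j$. By induction along paths, the component of $x$ among the cuts of level $j$ is a basin of the first kind.
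\end{proof}

\begin{lemma}\label{L4}
If some band has length at least $5k+12$, then there are $k+1$ bands $C'$ of length $0$ with $\delta(C')\geq1$.
\end{lemma}

\begin{proof}
Let $C$ be such a band, of type $(e,f)$, and let $q\in C$. Among the cuts whose southwest and northeast quadrants contain those of $q$, choose $\hat q$ with $\sw+\nE$ maximal. Then $\hat q$ is essential: if one of the four conditions in (\ref{tip}), (\ref{tip2}) failed, a unit step would enlarge one of these quadrants without changing the other. The componentwise minimum of $q$ and $\hat q$ has the same southwest quadrant as $q$, so it lies in $W(e,f)$. Hence $\hat q\in C$, at distance at most $2$ from $q$.

Since $C\neq\{\hat q\}$, we have $\sw(\hat q)>e$ or $\nE(\hat q)>f$; by symmetry assume the former. Suppose that $\delta(\{\hat q\})=0$. Then $\lambda=(1)$ violates (\ref{adm}) for the basin $\{\hat q\}$. So there is a cut $q_0\leq\hat q$ of level $0$ with $\sw(q_0)\geq\sw(\hat q)-1\geq e$, and $q_0\in C$. As $\nw(q_0)=0$ or $\se(q_0)=0$, Lemma \ref{L2}\,(b) gives $q_0\leq x^+$ or $q_0\leq y^+$. Thus $q$ is at distance at most $2+1+2=5$ from a tip.

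Now let $q$ run over the cuts at distances $6,11,\ldots,5k+6$ from $x$ on a shortest path from $x$ to $y$. They are at distance at least $6$ from both tips, so $\delta(\{\hat q\})\geq1$. Their mutual distances are at least $5$, so the cuts $\hat q$ are distinct.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}\label{S43}

The chart of $\mathrm{Fl}_n$ centred at $E_\bullet$ consists of the lower unitriangular matrices $Z$, with $F_a$ spanned by the first $a$ columns. Let $R$ be its coordinate ring, $\fm$ the ideal of the identity matrix, and $Y=Z^{-1}$. For a cut $p=(a,b)$, let $M_p$ be the submatrix with rows $>p_+$ and columns $\leq p_-$ of $Z$ if $a\leq b$, and of $-Y$ if $a>b$. Its entries lie in $\fm$. Let $\fa_p$ be the ideal of minors of size $m(p)+1$ of $M_p$.

Up to sign, $M_p$ is the matrix of $F_a\to V/E_b$, respectively of $E_b\to V/F_a$. These two maps have the same cokernel, hence the same Fitting ideals. By Proposition \ref{P1}\,(a), the ideal of $X_w$ in $R$ is therefore
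\[\fa=\sum_p\fa_p.\]
Each $\fa_p$ is a generic determinantal ideal in the coordinates $Z$ or $Y$, and is the ideal of a Schubert variety. For any set $\mathcal{A}$ of cuts we have
\begin{equation}\label{distr}
\fa_p\cap\sum_{q\in\mathcal{A}}\fa_q=\sum_{q\in\mathcal{A}}(\fa_p\cap\fa_q),
\end{equation}
because both sides have the same zeros and are radical by Proposition \ref{P1}\,(b).

\begin{lemma}\label{L5}
If $p\leq q$, then $AM_p=M_qA'$ for matrices $A,A'$ over $R$ which are congruent modulo $\fm$ to the projection onto the last $n-q_+$ coordinates and to the inclusion of the first $p_-$ coordinates, respectively.
\end{lemma}

\begin{proof}
This is clear if $M_p$ and $M_q$ are both taken from $Z$, or both from $-Y$. Let $p=(a,b)$ and $q=(a',b')$. If $a\leq b\leq b'<a'$, the equation $YZ=1$ gives
\[Y_{>a',\,>b'}\,Z_{>b',\,\leq a}=(-Y_{>a',\,\leq b'})\,Z_{\leq b',\,\leq a}.\]
Since $Z_{>b',\,\leq a}$ consists of the last rows of $M_p$, this is the required identity. If $b<a\leq a'\leq b'$, use $ZY=1$ in the same way.
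\end{proof}

A \emph{frame} $\chi$ of size $s\geq1$ is a sequence $j_1<\cdots<j_s<i_1<\cdots<i_s$ in $\{1,\ldots,n\}$. For a cut $q$ set
\[u_\chi(q)=|\{t:j_t\leq q_-,\ i_t>q_+\}|.\]
We call $q$ \emph{violated} if $u_\chi(q)>m(q)$, and \emph{tight} if $u_\chi(q)=s=m(q)+1$. For a tight cut $q$, let $\Delta_q(\chi)$ be the minor of $M_q$ with rows $i_t$ and columns $j_t$. These minors, for all $\chi$, generate $\fa_q$. A \emph{class} of $\chi$ is a connected component of the set of violated cuts which consists of tight cuts only.

\begin{lemma}\label{L6}
The number $\mu(w)=\dim\fa/\fm\fa$ equals the number of pairs $(\chi,\mathcal{C})$, where $\chi$ is a frame and $\mathcal{C}$ is a class of $\chi$.
\end{lemma}

\begin{proof}
Choose one minor $\Delta_p(\chi)$, $p\in\mathcal{C}$, for each pair $(\chi,\mathcal{C})$.

\smallskip\noindent{\it Claim 1.} The chosen minors span $\fa/\fm\fa$.

If $p,q$ are comparable and tight, then Lemma \ref{L5} and the Cauchy--Binet formula give $\Delta_p(\chi)\equiv\Delta_q(\chi)$ modulo $\fm\fa$. It remains to show that $\Delta_p(\chi)\in\fm\fa$ when $p$ is tight and comparable to a violated cut $q$ which is not tight.

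Note that $m(q)+1<s$. Suppose that $q\leq p$, and write $AM_q=M_pA'$. Complete $A'$ to a square matrix $A''\equiv1$ modulo $\fm$. The minor of $M_pA''$ given by $\chi$ is congruent to $\Delta_p(\chi)$ modulo $\fm\fa_p$. At least $m(q)+1$ of its columns are taken from $AM_q$. Laplace expansion along $m(q)+1$ such columns shows that it lies in $\fm\fa_q$. If $q\geq p$, argue with rows. This proves Claim 1.

\smallskip
Now fix $(\chi,\mathcal{C})$. Let $\theta:R\to\mathbb{K}[\xi_1,\ldots,\xi_s]$ be the substitution $Z=1+\sum_t\xi_tE_{i_tj_t}$, where $E_{ij}$ are the matrix units. Then $Y=1-\sum_t\xi_tE_{i_tj_t}$, so $\theta(M_q)$ has exactly $u_\chi(q)$ nonzero entries. Hence $\theta(\fa_q)=0$ if $q$ is not violated. If $p\in\mathcal{C}$, then $\theta(\Delta_p(\chi))=\xi_1\cdots\xi_s$, and $\theta$ kills the other $s\times s$ minors of $M_p$.

For $p\in\mathcal{C}$ and $g\in\fa_p$, let $\varphi_p(g)$ be the constant term of $\theta(g)/(\xi_1\cdots\xi_s)$. Equivalently, $\varphi_p(g)$ is the constant term of the coefficient of $\Delta_p(\chi)$ in any expression of $g$ as a combination of minors. For $q\notin\mathcal{C}$, let $\varphi_q$ be the zero form on $\fa_q$.

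\smallskip\noindent{\it Claim 2.} For all cuts $p,q$, the forms $\varphi_p$ and $\varphi_q$ agree on $\fa_p\cap\fa_q$.

The only case which is not immediate is that $p\in\mathcal{C}$ and $q\notin\mathcal{C}$ is violated. Then $p=(a,b)$ and $q=(a',b')$ are incomparable. We assume that $a<a'$ and $b>b'$; in the other case one exchanges positions with values and $Z$ with $Y$. The cuts $(a,b')$ and $(a',b)$ are comparable to both $p$ and $q$, so they are not violated.

Let $d$ be the product of the transpositions $(j_t\,i_t)$. Its level function is $u_\chi$, so by (\ref{level}) we have $h:=u_\chi-m=\sw_w-\sw_d$. Let $\Pi$ be the rectangle of points with position in $(a,a']$ and value in $(b',b]$. By inclusion--exclusion,
\[|w\cap\Pi|-|d\cap\Pi|=h(a,b')+h(a',b)-h(p)-h(q)\leq-1-h(q).\]
Thus $\Pi$ contains more than $h(q)$ entries of $d$. It contains no entry $(j_t,i_t)$, because $j_t\leq a$. Since $q$ is violated, there is $t_0$ with $j_{t_0}\leq b'$ and $i_{t_0}>a'$. So $j_t>b'$ implies $i_t>a'$, and $\Pi$ contains no entry $(i_t,j_t)$ either. Therefore $d$ has more than $h(q)$ fixed points $l$ satisfying
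\begin{equation}\label{middle}
a<l\leq b\quad\mbox{and}\quad b'<l\leq a'.
\end{equation}
In particular $M_p$ is taken from $Z$, and $M_q$ from $-Y$.

Choose $h(q)$ of the indices $t$ counted by $u_\chi(q)$, and assign to them distinct fixed points $l_t$ as in (\ref{middle}). Define a substitution $\theta'$ like $\theta$, except that for each chosen $t$ the term $\xi_tE_{i_tj_t}$ is replaced by
\[\eta_tE_{l_tj_t}+\zeta_tE_{i_tl_t}+\eta_t\zeta_tE_{i_tj_t},\]
with new variables $\eta_t,\zeta_t$. The corresponding term of $Y$ is $-\eta_tE_{l_tj_t}-\zeta_tE_{i_tl_t}$.

By (\ref{middle}), the matrix $\theta'(M_q)$ has only $u_\chi(q)-h(q)=m(q)$ nonzero entries, so $\theta'(\fa_q)=0$. Also by (\ref{middle}), the nonzero entries of $\theta'(M_p)$ are exactly those at the places $(i_t,j_t)$. Thus $\Delta_p(\chi)$ is the only $s\times s$ minor of $M_p$ not killed by $\theta'$. If $g\in\fa_p\cap\fa_q$, then $\theta'$ kills $g$, hence it kills the coefficient of $\Delta_p(\chi)$ in $g$. Since $\theta'$ preserves constant terms, $\varphi_p(g)=0$. This proves Claim 2.

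\smallskip
By Claim 2 and (\ref{distr}), adding one ideal at a time, the forms $\varphi_q$ extend to a linear form on $\fa$. It vanishes on $\fm\fa$, takes the value $1$ on the minor chosen for $(\chi,\mathcal{C})$, and vanishes on the other chosen minors. Hence the chosen minors are linearly independent modulo $\fm\fa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Encode a frame of size $s$ by the two nondecreasing sequences of positive integers
\[e_t=j_t-t+1,\qquad f_t=n+2-t-i_{s+1-t}\qquad(1\leq t\leq s).\]
If $m(q)=t-1$, then by (\ref{level}) the inequality $j_t\leq q_-$ means $\sw(q)\geq e_t$, and $i_{s+1-t}>q_+$ means $\nE(q)\geq f_t$. So the tight cuts are the cuts of level $s-1$ in $W(e_s,f_s)$. Any two sequences for which such a cut exists come from a frame.

Let $p$ be tight. A cut $q\leq p$ is violated and not tight if and only if $m(q)=t-1$ and $\sw(q)\geq e_t$ for some $t<s$. The analogous statement holds for $q\geq p$. As the sequences are nondecreasing, a component $T$ of the set of tight cuts is a class if and only if, for all $t<s$ and $p\in T$,
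\[q\leq p,\ \sw(q)\geq e_t\ \Rightarrow\ m(q)\geq t,\qquad q\geq p,\ \nE(q)\geq f_t\ \Rightarrow\ m(q)\geq t.\]
This says precisely that $T$ is a basin of a band of type $(e_s,f_s)$, and that the partitions $\lambda_t=e_s-e_t$, $\kappa_t=f_s-f_t$ form an admissible pair. By Lemma \ref{L6} we get $\mu(w)=\sum_T\alpha(T)\beta(T)$. It remains to subtract $\codim X_w$, which is the number of bands by Lemma \ref{L2}\,(a).
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{S44}

For $L\geq1$, the \emph{$L$-truncation} of an integer is the nearest integer in $[-L,L]$. Vectors are truncated coordinatewise. The next lemma is a variant of an argument from integer programming \cite{EW}.

\begin{lemma}\label{L7}
Let $(\gamma_z)_{z\in\Omega}$ be a finite family of vectors in $\{0,\pm1\}^D$, and let $S_0\subset\Omega$. There is a set $S$ with $S_0\subset S\subset\Omega$ and
\[|S|\leq(|S_0|+DL+1)(2D+1)^D\]
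such that $\sum_{z\in S}\gamma_z$ and $\sum_{z\in\Omega}\gamma_z$ have the same $L$-truncation.
\end{lemma}

\begin{proof}
Let $\gamma$ be the total sum and $\gamma^\circ$ its truncation. Write each of $\gamma^\circ-\gamma$ and $-\gamma^\circ$ as a shortest sum of signed unit vectors, and add these vectors to the family. The new family has sum zero. Call a member \emph{protected} if it comes from $S_0$ or from $-\gamma^\circ$; there are at most $|S_0|+DL$ of them.

By the Steinitz lemma \cite{GS}, vectors of norm at most $1$ in a $D$-dimensional normed space which sum to zero can be ordered so that all partial sums have norm at most $D$. For the maximum norm, our partial sums then take at most $(2D+1)^D$ values. If the family is larger than the stated bound, it contains $(2D+1)^D$ consecutive unprotected members. Some nonempty block of them has sum zero, and we delete it.

Repeat until the bound is met, and let $S$ index the remaining $\gamma_z$. Then $\sum_{z\in S}\gamma_z$ equals $\gamma^\circ$ minus the sum of some of the unit vectors coming from $\gamma^\circ-\gamma$. So each of its coordinates lies between the corresponding coordinates of $\gamma^\circ$ and $\gamma$.
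\end{proof}

We need one more observation. Let $P$ be a cut and $1\leq c\leq\sw(P)$. Consider the leftmost cut with $\sw=c$ in the row of $P$, and the lowest cut with $\sw=c$ in the column of $P$. We call them the \emph{lower $c$-probes} of $P$. If $q\leq P$ and $\sw(q)\geq c$, then $q$ lies weakly southeast of the first probe and weakly northwest of the second. Hence
\begin{equation}\label{probe}
\parbox{12cm}{the minima of $\nw$ and $\se$ on $\{q\leq P:\sw(q)\geq c\}$ are attained at the first and second lower $c$-probe, respectively.}
\end{equation}
Similarly, for $1\leq c\leq\nE(P)$, the \emph{upper $c$-probes} are the rightmost cut in the row of $P$ and the highest cut in its column with $\nE=c$. They realize the minima of $\se$ and $\nw$ on $\{q\geq P:\nE(q)\geq c\}$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\delta(w)>k$. We can choose at most $k+1$ bands, each of length at most $5k+11$, whose numbers $\delta(C)$ add up to at least $k+1$. This follows from Lemma \ref{L4} if there is a longer band, and from Proposition \ref{P2} otherwise.

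Let $C$ be a chosen band, of type $(e,f)$ and with tips $x,y$. Its \emph{sketch} consists of the following cuts, at most $13k+32$ in number:
\begin{itemize}
\item the cuts of a shortest path from $x$ to $y$ in $C$;
\item the cuts $x^\pm$ and $y^\pm$;
\item the lower $(e-r)$-probes of $x^+,y^+$ for $0\leq r\leq\min(k+1,e-1)$;
\item the upper $(f-r)$-probes of $x^-,y^-$ for $0\leq r\leq\min(k+1,f-1)$.
\end{itemize}
Let $S_0$ consist of the entries with position $a$ or $a+1$, or with value $b$ or $b+1$, for some cut $(a,b)$ in one of the sketches. For each chosen band and each cut $q$ of its sketch, consider the twenty differences between one of the numbers $\sw(q),\nE(q),\nw(q),\se(q)$ and one of the numbers
\[0,\quad\sw(x),\quad\nE(x),\quad\nw(x),\quad\se(y).\]
Each difference is a sum over the entries of $w$ with terms in $\{0,\pm1\}$. The number $D$ of differences and the cardinality of $S_0$ are both $O((k+1)^2)$.

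By Lemma \ref{L7} with $L=k+2$, there is a set of entries $S\supset S_0$ with $|S|\leq N(k)$, for a suitable constant $c_0$, such that each difference has the same $(k+2)$-truncation in $w$ and in $v:=w_S$. Here the cuts $q$ are replaced in $v$ by the cuts $\bar q$. We show that $\delta(v)>k$.

\smallskip\noindent{\it Claim 1.} Let $C$ be a chosen band. Then $\bar x,\bar y$ are the tips of a band $\bar C$ of $v$, of type $(\bar e,\bar f)=(\sw(\bar x),\nE(\bar x))$. The cuts $\bar x^\pm,\bar y^\pm$ of $\bar C$, and their probes in the above ranges of $r$, are the images of the corresponding cuts of $C$. Distinct chosen bands give distinct bands $\bar C$.

Since $S\supset S_0$, the cut $\bar x$ satisfies (\ref{tip}) and $\bar y$ satisfies (\ref{tip2}). The signs of $\sw(q)-e$ and $\nE(q)-f$ are preserved, including when they are zero. Hence the image of the path lies in $W(\bar e,\bar f)$, and $\bar y$ has $\sw=\bar e$, $\nE=\bar f$. By Lemma \ref{L2}\,(a), $\bar x$ and $\bar y$ are the tips of one band.

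The cut $x^+$ is characterized by lying in the row of $x$, having the same northwest quadrant, and being followed by an entry above that row. These properties pass to $v$, because that entry is in $S_0$. The same applies to $x^-$ and $y^\pm$.

The numbers $e,\bar e$ have the same truncation, and so do $f,\bar f$; thus the ranges of $r$ agree. A lower probe $q$ is characterized by its row or column, by the equation $\sw(q)-e=-r$, and by the condition that the entry with position $a$, respectively value $b$, lies southwest of $q=(a,b)$. All of these are preserved, since $r<k+2$. Upper probes are treated in the same way.

Finally, two distinct cuts in the sketches are separated by an entry of $S_0$, and a band is determined by its tip $x$. This proves Claim 1.

\smallskip\noindent{\it Claim 2.} We have $\delta(\bar C)\geq\min(\delta(C),k+1)$.

By (\ref{probe}) and its upper version, condition (\ref{first}) compares $\nw(x)$ with the values of $\se$ at one lower $e$-probe of $x^+$ and one upper $f$-probe of $x^-$. So it holds for $C$ if and only if it holds for $\bar C$. The same is true of the symmetric condition. By Lemma \ref{L3}, the basins of $C$ and $\bar C$ correspond bijectively, with the same kinds.

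Let $T$ and $\bar T$ be corresponding basins. By Lemma \ref{L3}, in (\ref{adm}) it suffices to take $p=x^+$, or $p=y^+$, or both, according to the kind of $T$. By (\ref{probe}), condition (\ref{adm}) then says that $\lambda_t<e$ and that the relevant values of $\nw$ and $\se$ at the lower $(e-\lambda_t)$-probes are at least $t$. For $\lambda_t\leq k+1$ and $t\leq k+1$ this is determined by the truncated differences. The same holds for (\ref{adm2}). Therefore $T$ and $\bar T$ have the same admissible pairs with $|\lambda|+|\kappa|\leq k+1$.

If no basin of $C$ has a larger admissible pair, then $\delta(\bar C)\geq\delta(C)$. Otherwise, removing boxes one at a time, we find a basin with admissible pairs of each size $0,1,\ldots,k+1$, and then $\delta(\bar C)\geq k+1$. This proves Claim 2.

\smallskip
All bands of $v$ contribute nonnegatively in Proposition \ref{P2}. By Claims 1 and 2, the bands $\bar C$ contribute at least $k+1$. Hence $\delta(v)>k$.
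\end{proof}

\section{Schubert ind-varieties}

In this section $\mathbb{K}$ has characteristic zero, and we use the notation of \cite{FP}. Let $E$ be a basis of a countable-dimensional space, endowed with two total orders $\preceq_\mathbf{B}$ and $\preceq_\mathcal{F}$. The first defines a splitting Borel subgroup $\mathbf{B}\subset GL(\infty)$, and the second a maximal generalized flag $\mathcal{F}$. Let $\mathbf{X}$ be the closure of $\mathbf{B}\mathcal{F}$ in $\mathbf{Fl}(\mathcal{F},E)$. By \cite[Theorem 1]{FP}, every Schubert ind-variety of maximal generalized flags is of this form.

For a finite subset $I\subset E$, list the elements of $I$ in the order $\preceq_\mathcal{F}$ and record their ranks in $I$ for $\preceq_\mathbf{B}$. This gives a permutation $w_I$, which is a pattern of $w_J$ whenever $I\subset J$. By Lemma \ref{L1}, the union of the varieties $X_{w_J}$ meets the finite-dimensional flag variety $\mathrm{Fl}(\mathcal{F},I)$ in $X_{w_I}$. This union is therefore closed and equal to $\mathbf{X}$. We set $\delta(\mathbf{X})=\sup_I\delta(w_I)$.

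\begin{corollary}
For arbitrary total orders $\preceq_\mathbf{B}$ and $\preceq_\mathcal{F}$, and every $k\geq0$, exactly one of the following holds:
\begin{itemize}
\item[\rm (i)] no $w_I$ belongs to $\mathcal{P}_k$; then $\delta(\mathbf{X})\leq k$;
\item[\rm (ii)] there is a subset $I_0\subset E$ with $|I_0|\leq N(k)$ such that $\delta(w_I)>k$ for all finite $I\supset I_0$.
\end{itemize}
Moreover, $\delta(\mathbf{X})=\lim_{n\to\infty}\delta(w_{E_n})$ for every filtration $E=\bigcup_{n\geq1}E_n$ by finite subsets.
\end{corollary}

\begin{proof}
The patterns of $w_I$ are the permutations $w_{I'}$ with $I'\subset I$. The statement thus follows from Theorems \ref{T1} and \ref{T2}.
\end{proof}

\end{document}
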